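\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{case}{Case}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\wh}{\widehat}

\title{Linked tree-cut decompositions that capture\\ all finite cuts within a factor of two}
\author{Claude}
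\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitz and Real showed that the undominated edge-ends of a connected graph can be displayed by a linked, componental, rooted tree-cut decomposition of finite adhesion. We prove that such a decomposition can be chosen so that any two vertices or edge-ends that can be separated by $\ell$ edges are separated by an adhesion set of size at most $2\ell$, and so that it is lean up to a factor of $2$ along every path of the decomposition tree. Moreover, its non-empty bags are precisely the $\omega$-edge blocks, its adhesion sets are bonds, and it is invariant under all automorphisms that fix a prescribed vertex.

We also show that the factor $2$ is optimal and that empty bags cannot be avoided, even for locally finite graphs.
\end{abstract}

\section{Introduction}

A tree-cut decomposition, in the sense of Wollan \cite{Wollan}, arranges the vertices of a graph along a tree, so that every edge of the tree defines a cut. In a finite graph these cuts can be made to record edge-connectivity exactly. This is shown by the trees of Gomory and Hu \cite{GH}, and by the lean tree-cut decompositions of Giannopoulou, Kwon, Raymond and Thilikos \cite{GKRT}, which are modelled on the work of Thomas \cite{Thomas}.

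For infinite graphs there are three partial substitutes. Kurkofka \cite{Kurkofka} (see also \cite{Pitz}) found a tree-cut decomposition that separates all finitely separable pairs of vertices by finite cuts, but with no bound on their size. Dicks and Dunwoody \cite{DD} and Elbracht, Kurkofka and Teegen \cite{EKT} found invariant nested sets of cuts of optimal size, but these need not come from a tree. Recently, Pitz and Real \cite{PR} found a tree-cut decomposition that displays the undominated edge-ends and records edge-connectivity exactly along the monotone paths of a rooted tree. They also showed that this cannot be extended to all paths. In this paper we construct one decomposition that serves all three purposes. It is exact along monotone paths and loses a factor of at most $2$ elsewhere, and this factor is best possible.

\subsection{The main result}
Our graphs may have any cardinality and may have parallel edges, but no loops. The \emph{$\omega$-edge blocks} of a graph $G$, or \emph{blocks} for short, are the maximal sets of vertices no two of which can be separated by finitely many edges.

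A rooted \emph{tree-cut decomposition} $(T,\cV)$ of $G$ assigns to the nodes $t$ of a rooted tree $T$ pairwise disjoint, possibly empty \emph{bags} $V_t$ whose union is $V(G)$. Put $C_t:=\bigcup_{s\geq t}V_s$. If $e$ is the edge of $T$ immediately below $t$, then its \emph{adhesion set} $F_e$ is the cut with sides $C_t$ and $V(G)\setminus C_t$. It \emph{separates} two vertices or edge-ends if they live on different sides. The decomposition has \emph{finite adhesion} if all $F_e$ are finite. We write $eTf$ for the minimal path in $T$ containing the edges $e$ and $f$. For a real number $c\geq 1$, a decomposition of finite adhesion
\begin{itemize}
\item is \emph{componental} if every $G[C_t]$ is non-empty and connected;
\item is \emph{linked} if, for all edges $e,f$ of $T$ that are comparable in the tree-order, $G$ contains $\min\{|F_h|: h\in E(eTf)\}$ edge-disjoint $F_e$--$F_f$ paths;
\item \emph{displays} a set $\Psi$ of edge-ends if the edge-ends living in ends of $T$ are precisely those in $\Psi$, and exactly one lives in each end of $T$;
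\item is \emph{$c$-efficient} if any two vertices or edge-ends that can be separated by $\ell<\infty$ edges are separated by an adhesion set of size at most $c\ell$;
\item is \emph{$c$-lean} if, for all edges $e,f$ of $T$, comparable or not, and all $A\subseteq F_e$ and $B\subseteq F_f$ with $|A|=|B|=k$, either $G$ contains $k$ edge-disjoint $A$--$B$ paths, or some edge $h$ of $eTf$ has $|F_h|\leq c(k-1)$;
\item is \emph{invariant} under a group $\Gamma\leq\mathrm{Aut}(G)$ if $\Gamma$ acts on the rooted tree $T$ so that $\gamma(V_t)=V_{\gamma t}$ for all $\gamma\in\Gamma$ and $t\in T$.
\end{itemize}
For $c=1$, the fourth condition is the Gomory--Hu property and the fifth is leanness as defined in \cite{GKRT}. Our starting point is the following theorem.

\begin{theorem}[Pitz and Real {\cite[Theorem 1.1]{PR}}]\label{thm:PR}
The undominated edge-ends of a connected graph are displayed by some linked, componental, rooted tree-cut decomposition of finite adhesion.
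\end{theorem}

We strengthen it as follows.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph and $r\in V(G)$. Then $G$ has a linked, componental, rooted tree-cut decomposition of finite adhesion that displays the undominated edge-ends and has the following further properties:
\begin{enumerate}
\item[\rm(i)] its non-empty bags are precisely the blocks of $G$, and its adhesion sets are bonds;
\item[\rm(ii)] it is $2$-efficient;
\item[\rm(iii)] it is $2$-lean;
\item[\rm(iv)] it is invariant under the group of all automorphisms of $G$ that fix $r$.
\end{enumerate}
\end{theorem}

Connectedness is forced by the componental property at the root; a disconnected graph can be treated one component at a time. Our proof does not use Theorem~\ref{thm:PR} or Kurkofka's theorem.

If $G$ has no undominated edge-ends, then a single bag already satisfies Theorem~\ref{thm:PR}. The decomposition in Theorem~\ref{thm:main}, by contrast, distinguishes all blocks and all edge-ends, and a dominated edge-end lives in the node whose bag consists of its dominating vertices. By (iii), for \emph{any} two edges $e,f$ of $T$ there are at least $\frac12\min\{|F_h|:h\in E(eTf)\}$ edge-disjoint $F_e$--$F_f$ paths.

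\subsection{Optimality}
It was known that the factor $2$ cannot be replaced by $1$: see \cite[Section 4]{EKT} for efficiency and \cite[Appendix A]{PR} for paths between arbitrary adhesion sets. We show that no saving that tends to infinity is possible, even if one only asks that the ends be displayed.

\begin{theorem}\label{thm:sharp}
Let $g\colon\mathbb N\to[0,\infty)$ tend to infinity. There is a connected, locally finite graph such that, for each of its tree-cut decompositions of finite adhesion that display all ends, there are infinitely many $\ell$ for which both of the following hold:
\begin{enumerate}
\item[\rm(i)] some two ends can be separated by $\ell$ edges, but by no adhesion set of size at most $2\ell-g(\ell)$;
\item[\rm(ii)] for some edges $e,f$ of $T$ there are at most $\ell$ edge-disjoint $F_e$--$F_f$ paths, although $|F_h|>2\ell-g(\ell)$ for every edge $h$ of $eTf$.
\end{enumerate}
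\end{theorem}

Taking $g(\ell)=(2-c)\ell$, we see that every connected graph has a $c$-efficient, or a $c$-lean, decomposition displaying its undominated edge-ends if and only if $c\geq2$. We have not determined which bounded additive savings are possible.

Kurkofka's decomposition has no empty bags. This feature cannot be retained.

\begin{theorem}\label{thm:empty}
There is a connected, locally finite graph such that each of its linked, rooted tree-cut decompositions of finite adhesion that display all ends has infinitely many empty bags.
\end{theorem}

Nor can the vertex $r$ be omitted from (iv). If a rooted decomposition of the double ray is invariant under translations, then every $C_t$ in which an end lives is translation-invariant and hence contains all vertices. So the ends are not displayed.

\subsection{Generating all finite cuts}
The nested cuts of Dicks and Dunwoody (Theorem~\ref{thm:DD} below) generate every finite cut from cuts of at most the same size. At the price of a factor of $2$, the generators can be taken from a single tree.

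\begin{corollary}
In the decomposition of Theorem~\ref{thm:main}, each side of a cut of size $\ell<\infty$ is a finite Boolean combination of sets $C_t$ whose boundaries have size at most $2\ell$.
\end{corollary}
\begin{proof}
Let $Z$ be such a side. We use the points of Section~\ref{sec:points}, which form the compact Stone space of the algebra of vertex sets with finite boundary. For a point $x$ in $Z$ and a point $y$ outside $Z$, property (ii) gives a side $X_{xy}$ of an adhesion set of size at most $2\ell$ in which $x$ lives and $y$ does not. By compactness, for each $x$ some finite intersection $X_x$ of sets $X_{xy}$ is included in $Z$. By compactness again, finitely many $X_x$ cover $Z$.
\end{proof}

\subsection{Locally finite graphs}
In a locally finite graph all blocks are singletons and all ends are undominated edge-ends. So Theorem~\ref{thm:main}, combined with \cite[Theorem 3.2 and Lemma 3.3]{PR}, sharpens \cite[Theorem 1.3]{PR}.

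\begin{corollary}
Every connected, locally finite graph has a linked, $2$-efficient and $2$-lean tree-cut decomposition of finite adhesion, with a locally finite tree and bags of size at most one, that displays all ends and their edge-degrees. \qed
\end{corollary}

\subsection{How this paper is organised}
Section~\ref{sec:prelim} sets up a common language for vertices and edge-ends and states the Dicks--Dunwoody theorem. Section~\ref{sec:linked} collects four lemmas on boundary-linked regions. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Its recursive scheme, with cutting families and successor families of boundary-linked regions, is taken from Pitz and Real \cite{PR}, who build on Albrechtsen, Jacobs, Knappe and Pitz \cite{AJKP}. The main new ingredient is the splitting lemma proved in Section~\ref{sec:split}. Theorems~\ref{thm:sharp} and~\ref{thm:empty} are proved in Appendix~\ref{sec:app}.

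\section{Preliminaries}\label{sec:prelim}

\subsection{Edge-connectivity, blocks and edge-ends}\label{sec:points}
Let $G$ be a connected graph with vertex set $V$. For $Z\subseteq V$ we write $Z^*:=V\setminus Z$, and $\delta(Z)$ for the set of edges between $Z$ and $Z^*$. The \textbf{order} of $Z$ is $d(Z):=|\delta(Z)|$. For disjoint sets $X,Y$, the number of edges between them is $d(X,Y)$. The sets of finite order form a Boolean algebra $\cB(G)$. A \textbf{region} is a non-empty connected set of finite order, and a \textbf{bond-region} is a region whose complement is also a region. As $G$ is connected, every set of finite order has only finitely many components, and these are regions.

A set $Z$ \textbf{splits} a set $X$ if $X$ meets both $Z$ and $Z^*$. Two sets $X,Y$ are \textbf{nested} if one of $X,X^*$ is disjoint from one of $Y,Y^*$. A family is \textbf{laminar} if any two members are disjoint or comparable. A nested family whose members all avoid a fixed vertex is laminar.

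An \textbf{edge-end} \cite{HLS} is an equivalence class of rays, where two rays are equivalent if they have tails in the same component of $G-F$ for every finite edge set $F$. It is \textbf{dominated} by a vertex $v$ if this component always contains $v$.

A \textbf{point} of $G$ is an ultrafilter $x$ of $\cB(G)$. It \textbf{lives in} $Z$ if $Z\in x$, and $\wh Z$ denotes the set of points living in $Z$. The map $Z\mapsto\wh Z$ commutes with complements and with finite unions and intersections. A vertex defines the point consisting of the sets that contain it. An edge-end defines the point consisting of the sets that contain tails of its rays. Two vertices define the same point exactly when they lie in the same block. Distinct edge-ends define distinct points, and an edge-end defines the same point as a vertex exactly when that vertex dominates it. The next lemma is a form of the well-known compactness of a connected graph together with its edge-ends; compare \cite[Section 3]{Pitz}.

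\begin{lemma}\label{lem:points}
Every point is defined by a vertex or by an edge-end.
\end{lemma}
\begin{proof}
Extend the point $x$ to an ultrafilter $\mathcal U$ on $V$, and fix a rooted spanning tree of $G$. The vertices $v$ whose up-closure $\lfloor v\rfloor$ lies in $\mathcal U$ form a finite path or a ray starting at the root. Suppose they form a path ending in $v$. Every $Z\in\cB(G)$ containing $v$ includes $\lfloor v\rfloor$ apart from the up-closures of finitely many children of $v$, so $Z\in x$. Suppose they form a ray $R$. Every $Z\in\cB(G)$ containing a tail of $R$ includes $\lfloor v\rfloor$ for some $v\in R$, so $Z\in x$. Since ultrafilters are maximal, $x$ is the point defined by $v$ or by $R$, respectively.
\end{proof}

We may therefore identify the points with the blocks and the undominated edge-ends. A set $Z\in\cB(G)$ \textbf{separates} two points $x\neq y$ if exactly one of them lives in it, and $\lambda(x,y)$ is the least order of such a set. Equivalently, $\lambda(x,y)$ is the least number of edges whose deletion leaves $x$ and $y$ in different components. For a graph $H$ other than $G$ we write $d_H$ and $\lambda_H$.

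For edge sets $A,B$, an \textbf{$A$--$B$ path} is a path with first edge in $A$ and last edge in $B$.\footnote{A single edge of $A\cap B$ qualifies. We also accept two parallel edges, one in $A\setminus B$ and one in $B\setminus A$. This degenerate case does not arise when $A$ and $B$ are cuts, so it does not affect the definition of `linked'.} By Menger's theorem, applied in the line graph, if there are no $k$ edge-disjoint $A$--$B$ paths, then there is a set $F$ of fewer than $k$ edges such that no component of $G-F$ contains both an edge of $A$ and an edge of $B$.

\subsection{Nested families of bonds}
The following fact is standard; see \cite[Lemma 2.1]{EKT}.

\begin{lemma}\label{lem:finite}
For each $k\in\mathbb N$, every edge of $G$ lies in only finitely many bonds of size at most $k$. Consequently, only finitely many bond-regions of order at most $k$ separate two given vertices.
\end{lemma}
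\begin{proof}
Use induction on $k$. If $F\neq\{e\}$ is a bond containing $e=uv$, then $G-e$ is connected and $F\setminus\{e\}$ is a bond of $G-e$ meeting a fixed $u$--$v$ path in $G-e$. For the second assertion, apply the first to the edges of a path between the two vertices.
\end{proof}

Apart from Menger's theorem, the only external result in the proof of Theorem~\ref{thm:main} is the following. A combinatorial proof is given by \cite[Theorems 1 and 2]{EKT}.\footnote{The version with parallel edges follows from the version for simple graphs: subdivide every edge, intersect the resulting sets with $V(H)$, and discard $\emptyset$ and $V(H)$.}

\begin{theorem}[Dicks and Dunwoody {\cite[II.2.20f]{DD}}]\label{thm:DD}
Every connected graph $H$ has an $\mathrm{Aut}(H)$-invariant family $\cN$ of pairwise nested bond-regions such that, for each $k\in\mathbb N$, every vertex set of order at most $k$ is a finite Boolean combination of members of $\cN$ of order at most $k$.
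\end{theorem}

We always take $\cN$ to be closed under complements. If a Boolean combination of some sets separates two points, then so does one of those sets. Hence any two points $x\neq y$ of $H$ are separated by a member of $\cN$ of order $\lambda_H(x,y)$.

\subsection{Tree-cut decompositions}
Let $(T,\cV)$ be a rooted tree-cut decomposition of $G$ of finite adhesion, and let $x$ be a point. Since $C_s\cap C_t=\emptyset$ for incomparable nodes $s,t$, the nodes $t$ with $x\in\wh{C_t}$ form a finite path or a ray $T_x$ starting at the root. We say that $x$ \textbf{lives in} the last node of $T_x$, or in the end of $T$ containing $T_x$, respectively. An edge-end lives where its point lives. This agrees with the definition in \cite{PR}.

\section{Boundary-linked regions and uncrossing}\label{sec:linked}

For $C\in\cB(G)$ and $x\in\wh C$ put
\[
\mu_C(x):=\min\{d(Z): Z\in\cB(G),\ Z\subseteq C,\ x\in\wh Z\}.
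\]
Thus $\mu_C(x)\leq d(C)$, and $\mu_C(x)\leq\mu_D(x)$ whenever $x$ lives in $D\subseteq C$. A region $C$ is \textbf{boundary-linked to $x$} if $x\in\wh C$ and $\mu_C(x)=d(C)$. It is \textbf{boundary-linked} if this holds for some point $x$. For undominated edge-ends this is Thomassen's notion \cite{Thomassen}, by \cite[Lemma 4.1]{PR}. Here $x$ may also be a block. Note that $V$ is boundary-linked to every point.

\begin{lemma}\label{lem:basic}
Let $C$ be a region that is boundary-linked to $z$.
\begin{enumerate}
\item[\rm(i)] If $P\subseteq C$ has finite order and $z\notin\wh P$, then $d(P,C^*)\leq d(P,C\setminus P)$. Hence $d(P)\leq 2d(P,C\setminus P)$.
\item[\rm(ii)] If $A\subseteq\delta(C)$ and $F$ is a set of fewer than $|A|$ edges, then the component of $G-F$ in which $z$ lives contains an edge of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $z$ lives in $C\setminus P$, we have $d(C)\leq d(C\setminus P)=d(C)-d(P,C^*)+d(P,C\setminus P)$.

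(ii) Let $Y$ be the vertex set of this component. An edge of $\delta(Y\cap C)\setminus F$ belongs to the component, and hence to $\delta(C)$. If the component contains no edge of $A$, then $\delta(Y\cap C)\subseteq F\cup(\delta(C)\setminus A)$. So $d(Y\cap C)<d(C)$, although $z$ lives in $Y\cap C$, a contradiction.
\end{proof}

The next lemma provides an invariant version of the cutting families of \cite[Lemma 5.1]{PR}, valid for all points.

\begin{lemma}\label{lem:cutting}
For every bond-region $C$ and every integer $k\geq0$ there is a family $\Sigma_k(C)$ of disjoint boundary-linked bond-regions of order at most $k$, all included in $C$, such that every $x\in\wh C$ with $\mu_C(x)\leq k$ lives in some $M\in\Sigma_k(C)$ with $\mu_M(x)=\mu_C(x)$. These families can be chosen so that $\Sigma_k(\gamma C)=\gamma\Sigma_k(C)$ for all $\gamma\in\mathrm{Aut}(G)$.
\end{lemma}
\begin{proof}
Contract $C^*$ to a vertex $o$ and apply Theorem~\ref{thm:DD} to the resulting graph. The members of $\cN$ avoiding $o$ form a laminar family. As $C^*$ is connected, they are bond-regions of $G$, and their orders are the same in both graphs. Let $\cL$ consist of those among them, $L$ say, for which $d(L)=\mu_C(x)\leq k$ for some $x\in\wh L$. Such an $L$ is boundary-linked to $x$, since $\mu_L(x)\geq\mu_C(x)$. By Lemma~\ref{lem:finite}, each member of $\cL$ is included in only finitely many others, and hence in a maximal one. Let $\Sigma_k(C)$ be the family of maximal members. They are disjoint by laminarity.

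Suppose $\mu_C(x)\leq k$, and let $Z$ attain $\mu_C(x)$. Then $Z$ is a Boolean combination of finitely many members of $\cN$ of order at most $d(Z)$, which we may take to avoid $o$. As $o\notin Z$, their union includes $Z$, so $x$ lives in one of them, say $L$. Then $d(L)=\mu_C(x)$ and $L\in\cL$. The member $M\supseteq L$ of $\Sigma_k(C)$ satisfies $\mu_M(x)=\mu_C(x)$.

This family is invariant under the setwise stabiliser of $C$. We may thus construct it for one $C$ in each orbit of $\mathrm{Aut}(G)$ and transport it to the rest of the orbit.
\end{proof}

The following uncrossing argument is in the spirit of \cite{GH} and \cite[Lemma 4.3]{PR}.

\begin{lemma}\label{lem:uncross}
Let $\cM$ be a family of disjoint boundary-linked regions included in a region $C$, and let $x\neq y$ be points of $\wh C$ living in no member of $\cM$. Then $x$ and $y$ are separated by a set $Z\subseteq C$ of finite order that splits no member of $\cM$ and satisfies $d(Z,C\setminus Z)\leq\lambda(x,y)$.
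\end{lemma}
\begin{proof}
Start with the intersection $Z$ of $C$ and a set of order $\lambda(x,y)$ separating $x$ from $y$. Then $d(Z,C\setminus Z)\leq\lambda(x,y)$. Every $M\in\cM$ split by $Z$ contains an edge of $\delta(Z)$, so there are only finitely many such $M$. Consider one of them, boundary-linked to $z$ say. Let $P$ be the one of $M\cap Z$ and $M\setminus Z$ in which $z$ does not live, and move $P$ to the other side of the bipartition $\{Z,C\setminus Z\}$. The cut of $G[C]$ loses at least $d(P,M\setminus P)$ edges and gains at most $d(P,M^*)$ edges, so by Lemma~\ref{lem:basic}(i) it does not grow. Now $M$ is no longer split, while $x$, $y$ and the other members of $\cM$ are unaffected. Repeat this for each split member.
\end{proof}

Now fix $r\in V$. Let $\Gamma$ be the group of automorphisms of $G$ fixing $r$, and let $\Gamma_C$ be the setwise stabiliser of a set $C$ in $\Gamma$. Call $C$ \textbf{admissible} if $C=V$ or $C$ is a boundary-linked bond-region avoiding $r$. Put $\partial V:=\{r\}$. For any other admissible $C$, let $\partial C$ be the finite set of vertices of $C$ that have a neighbour in $C^*$.

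\begin{lemma}\label{lem:tidy}
Let $C$ be admissible, and let $\cP$ be a $\Gamma_C$-invariant family of disjoint subsets of $C\setminus\{r\}$ of finite order. There is a $\Gamma_C$-invariant family $\cD$ of disjoint admissible subsets of $C\setminus\{r\}$ such that:
\begin{enumerate}
\item[\rm(i)] every point $x$ living in some $P\in\cP$ lives in some $D\in\cD$ with $\mu_D(x)\leq\mu_P(x)$;
\item[\rm(ii)] for every $D\in\cD$ there is $P\in\cP$ with $d(D)\leq d(P)$ and $D\cap\partial C\subseteq P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each component $Y$ of a member $P$ of $\cP$, let $Y^+$ be the complement of the component of $G-Y$ containing $r$. Then $Y^+\supseteq Y$ is a bond-region with $\delta(Y^+)\subseteq\delta(Y)\subseteq\delta(P)$. The set $C^*\cup(\partial C\setminus Y)$ is connected, contains $r$ and avoids $Y$. Hence $Y^+\subseteq C\setminus\{r\}$ and $Y^+\cap\partial C\subseteq P$.

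The sets $Y^+$ form a laminar family. Indeed, let $Y_1\neq Y_2$. Being connected and disjoint from $Y_1$, the set $Y_2$ is either included in $Y_1^+$ or disjoint from it, and vice versa. If $Y_2\subseteq Y_1^+$, then the complement of $Y_1^+$ is connected, contains $r$ and avoids $Y_2$, so $Y_2^+\subseteq Y_1^+$. The case $Y_1\subseteq Y_2^+$ is symmetric. In the remaining case, the connected set $Y_1^+$ avoids $Y_2$ and has a vertex outside $Y_2^+$, so it avoids $Y_2^+$.

If $v\in Y^+$, then $Y$ meets a fixed $r$--$v$ path. So each vertex lies in only finitely many $Y^+$, and each $Y^+$ is included in a maximal one. Let $\cD$ be the union of the families $\Sigma_{d(W)}(W)$, where $W$ ranges over the maximal sets $Y^+$. This is a $\Gamma_C$-invariant family of disjoint admissible sets, and it satisfies (ii).

For (i), let $Y$ be the component of $P$ in which $x$ lives, and let $W\supseteq Y^+$ be maximal. For every $Z\subseteq P$ we have $\delta(Z\cap Y)\subseteq\delta(Z)$, so $\mu_Y(x)\leq\mu_P(x)$. By Lemma~\ref{lem:cutting}, $x$ lives in some $D\in\Sigma_{d(W)}(W)$ with $\mu_D(x)=\mu_W(x)\leq\mu_Y(x)$.
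\end{proof}

\section{Proof of the main result}\label{sec:proof}

For an admissible set $C$, let $S(C)$ be the set of vertices of $C$ at minimum distance from $r$ in $G$. This is a non-empty subset of $\partial C$. The next lemma describes one step of our construction.

\begin{lemma}\label{lem:succ}
Every admissible set $C$ has a $\Gamma_C$-invariant family $\bS(C)$ of disjoint admissible subsets of $C\setminus\{r\}$ with the following properties:
\begin{enumerate}
\item[\rm(S1)] At most one point of $\wh C$ lives in no member of $\bS(C)$. If there is such a point, then it is a block, and $C$ is boundary-linked to it.
\item[\rm(S2)] If $x$ lives in $D\in\bS(C)$, then $\mu_C(x)=\min\{d(C),\mu_D(x)\}$.
\item[\rm(S3)] Of any two distinct points $x,y\in\wh C$, one, say $x$, lives in some $D\in\bS(C)$ with $\mu_D(x)\leq2\lambda(x,y)$.
\item[\rm(S4)] If $S(C)\subseteq D\in\bS(C)$, then $d(D)<d(C)$.
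\end{enumerate}
\end{lemma}

As in \cite{PR}, we call $\bS(C)$ a \textbf{successor family}. The bound in (S3) refers to connectivity in the original graph $G$, so the losses of successive steps do not accumulate. We derive Lemma~\ref{lem:succ} by applying the following lemma to a contraction of $G[C]$.

\begin{lemma}[Splitting lemma]\label{lem:split}
Let a group $\Delta$ act on a connected graph $H$, and let $\emptyset\neq S\subseteq X\subseteq V(H)$ be finite $\Delta$-invariant sets. There is a $\Delta$-invariant family $\cP$ of disjoint members of $\cB(H)$ such that:
\begin{enumerate}
\item[\rm(P1)] No member of $\cP$ includes $S$.
\item[\rm(P2)] If $S$ meets at least two blocks of $H$, then every point of $H$ lives in a member of $\cP$. If $S$ lies in one block $b$, then $b$ is the unique point living in no member of $\cP$.
\item[\rm(P3)] Any two points $x\neq y$ of $H$ are separated by a subset $Z$ of a member of $\cP$ such that either $d_H(Z)\leq\lambda_H(x,y)$, or $Z\cap X=\emptyset$ and $d_H(Z)\leq2\lambda_H(x,y)$.
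\end{enumerate}
\end{lemma}

Passing from $G[C]$ back to $G$ can double the order of a set, but only if the set meets $\partial C$. With $\partial C$ in the role of $X$, the alternative in (P3) ensures that we never pay both factors of $2$.

\subsection{Splitting a graph at a finite set of vertices}\label{sec:split}
In this subsection we prove Lemma~\ref{lem:split}. Orders, complements and points all refer to $H$.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $\cN$ be given by Theorem~\ref{thm:DD}. Define the weight of a vertex set $Z$ by $\nu(Z):=|X|\cdot|Z\cap S|+|Z\cap X|$, and let
\[
\cL:=\{L\in\cN:\nu(L)\leq\nu(L^*)\}.
\]
If $S\subseteq Z$, then $\nu(Z)>|X|\geq\nu(Z^*)$. So no member of $\cL$ includes $S$. Any two points $x\neq y$ are separated by a member of $\cL$ of order $\lambda(x,y)$.

We shall select a $\Delta$-invariant family $\cA\subseteq\cL$. For $L\in\cL$ write
\[
\cA_L:=\{A\in\cA:A\subsetneq L\}\qquad\text{and}\qquad L^\circ:=L\setminus\bigcup\cA_L .
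\]
The selection will satisfy the following for every $L\in\cL$:
\begin{enumerate}
\item[(a)] $\cA_L$ is finite, and $d(A)\leq d(L)$ for all $A\in\cA_L$;
\item[(b)] if $\cA_L\neq\emptyset$, then $L^\circ\cap X=\emptyset$ and $d(L^\circ)\leq2d(L)$;
\item[(c)] no member of $\cA$ splits $L^\circ$.
\end{enumerate}
A \emph{cell} is a class of the equivalence relation `lies in the same members of $\cA$' on $V(H)$. In each of two cases we construct $\cA$, together with a $\Delta$-invariant family $\cP$ of cells that satisfies (P1) and (P2). Afterwards we deduce (P3).

\begin{case}
\emph{$S$ meets at least two blocks.} Then some member of $\cL$ meets $S$. Call the sets $L\cap X$ with $L\in\cL$ \emph{traces}. Every inclusion-maximal trace is a non-empty proper subset of $X$. For each maximal trace, put into $\cA$ all members of $\cL$ that have minimum order among those with this trace. By Lemma~\ref{lem:finite}, $\cA$ is finite.

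By maximality, every $A\in\cA_L$ has the same trace as $L$. This gives (a). If $\cA_L\neq\emptyset$, it also gives $L^\circ\cap X=\emptyset$. Any two members of $\cA_L$ are nested, intersect, and have intersecting complements, so they are comparable. Hence $L^\circ=L\setminus A$ for the largest $A\in\cA_L$, and $d(L^\circ)\leq d(L)+d(A)\leq2d(L)$. This proves (b).

For (c), let $A\in\cA$. If $A\supseteq L$, $A\subsetneq L$ or $A\cap L=\emptyset$, then $A$ does not split $L^\circ$. By nestedness, the only other possibility is $A^*\subsetneq L$. In that case
\[
\nu(A)\leq\nu(A^*)\leq\nu(L)\leq\nu(L^*)\leq\nu(A),
\]
so $A$ and $A^*$ each have exactly half of the total weight. Thus $X\setminus A$ is a trace, and it is maximal because every vertex of $X$ has positive weight. Complementation is a bijection between the members of $\cL$ with trace $X\cap A$ and those with trace $X\setminus A$, and it preserves their orders. Hence $A^*\in\cA_L$, and so $L^\circ\subseteq A$.

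Let $\cP$ be the family of all cells. It is a finite partition of $V(H)$ into sets of finite order, so (P2) holds. Some maximal trace meets $S$, so some member of $\cA$ splits $S$. This gives (P1).
\end{case}

\begin{case}
\emph{$S$ lies in one block $b$.} Then $\cL$ consists of the members of $\cN$ that avoid $b$. So $\cL$ is laminar, and (c) holds for every choice of $\cA$.

For $L\in\cL$, the members of $\cL$ including $L$ form a chain. Let $W(L)$ be their union, which may have infinite order, and put
\[
p(L):=d\bigl(L,W(L)^*\bigr)\leq d(L).
\]
If $L\subseteq L'$ are members of $\cL$, then $W(L)=W(L')$ and $p(L)\leq p(L')$. Call $L$ \emph{ripe} if $p(L)>0$ and $X\cap W(L)\subseteq L$. Every member including a ripe member is ripe. Moreover, every $L\in\cL$ is included in a ripe member: the set $X$ is finite, and some edge leaves $W(L)$ because $H$ is connected and $W(L)$ avoids $b$. For ripe $L$ put $q(L):=d(L)/p(L)$. Let $\cA$ consist of the ripe members $A$ such that
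\begin{equation}\label{eq:select}
d(A)\leq d(L)\quad\text{and}\quad q(A)\leq q(L)+2\qquad\text{for all }L\in\cL\text{ with }L\supseteq A .
\end{equation}

Every $L_0\in\cL$ is included in a member of $\cA$. To see this, we may assume that $L_0$ is ripe. Choose a member $L_1\supseteq L_0$ with $q(L_1)\leq\inf\{q(L):L_0\subseteq L\in\cL\}+2$, and then a member $A\supseteq L_1$ of minimum order. Since $d(A)\leq d(L_1)$ and $p(A)\geq p(L_1)$, we have $q(A)\leq q(L_1)$. So $A$ satisfies \eqref{eq:select}.

Now fix $L\in\cL$ and put $W:=W(L)$. For $A\in\cA_L$, the bond $\delta(A)$ has size at most $d(L)$ by \eqref{eq:select}. As $p(A)>0$, it contains one of the finitely many edges between $L$ and $W^*$. So Lemma~\ref{lem:finite} gives (a).

For (b), let $A_1,\dots,A_m$ with $m\geq1$ be the maximal members of $\cA_L$. They are disjoint, and $L$ is ripe. Since $X\cap W\subseteq A_1$, we have $L^\circ\cap X=\emptyset$. Every edge of $\delta(L^\circ)$ lies in $\delta(L)$ or in some $\delta(A_i)$. The $p(A_i)$ edges between $A_i$ and $W^*$ lie in both $\delta(L)$ and $\delta(A_i)$, but not in $\delta(L^\circ)$. Using \eqref{eq:select} and $\sum_ip(A_i)\leq p(L)$, we obtain
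\[
d(L^\circ)\leq d(L)+\sum_{i=1}^m\bigl(d(A_i)-2p(A_i)\bigr)
= d(L)+\sum_{i=1}^m p(A_i)\bigl(q(A_i)-2\bigr)\leq d(L)+p(L)q(L)=2d(L).
\]

Let $\cP$ consist of the non-empty sets $A^\circ$ with $A\in\cA$. They have finite order by (a). They are cells by (c), since a vertex outside $A^\circ$ either lies outside $A$ or lies in a member of $\cA_A$. They avoid $b$, which gives (P1). Every point $x\neq b$ lives in a member of $\cL$, hence in a member of $\cA$, and by (a) in a minimal such member $A$. As $\cA_A$ is finite, $x$ then lives in $A^\circ$. This gives (P2).
\end{case}

It remains to prove (P3). Given $x\neq y$, choose $L\in\cL$ of order $\lambda(x,y)$ separating them, say with $x\in\wh L$. If $x$ lives in a member of $\cA_L$, replace $L$ by a minimal such member. By (a), we still have $d(L)\leq\lambda(x,y)$, and now $x$ lives in $Z:=L^\circ$ while $y$ does not. Since $x$ lives in a member of $\cL$, it is not the exceptional point of (P2), so it lives in some $P\in\cP$. Then $Z$ meets the cell $P$, and $Z\subseteq P$ by (c). If $\cA_L=\emptyset$, then $Z=L$ satisfies the first alternative of (P3). Otherwise $Z$ satisfies the second, by (b).
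\end{proof}

\subsection{Constructing successor families}
We now combine the splitting lemma with the tools of Section~\ref{sec:linked}.

\begin{proof}[Proof of Lemma~\ref{lem:succ}]
Write $S:=S(C)$, and let $K\neq\emptyset$ be the set of points to which $C$ is boundary-linked. Put $\cM:=\emptyset$ if $C=V$, and $\cM:=\Sigma_{d(C)-1}(C)$ otherwise. By Lemma~\ref{lem:cutting}, a point of $\wh C$ lies in $K$ if and only if it lives in no member of $\cM$.

Obtain the connected graph $H$ from $G[C]$ by contracting each member of $\cM$ to a vertex, keeping parallel edges. Let $\pi\colon C\to V(H)$ be the quotient map. Each contracted vertex has finite degree, and so forms a block of $H$ by itself. Taking preimages identifies $\cB(H)$ with the subsets $Z\subseteq C$ of finite order that split no member of $\cM$, and for these sets $d_H(\pi(Z))=d(Z,C\setminus Z)$. In particular, every $x\in\wh C$ induces a point $\pi(x)$ of $H$. By Lemma~\ref{lem:uncross},
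\begin{equation}\label{eq:contract}
\pi(x)\neq\pi(y)\quad\text{and}\quad\lambda_H(\pi(x),\pi(y))\leq\lambda(x,y)\qquad\text{for all distinct }x,y\in K .
\end{equation}

Apply Lemma~\ref{lem:split} to $H$, the group $\Gamma_C$ and the sets $\pi(S)\subseteq\pi(\partial C)$. Let $\cP$ consist of the preimages of the resulting sets. There are three possibilities.
\begin{enumerate}
\item[(1)] The set $\pi(S)$ meets at least two blocks of $H$. Then every point of $\wh C$ lives in a member of $\cP$.
\item[(2)] We have $S\subseteq M$ for some $M\in\cM$. Then we add $M$ to $\cP$. By (P2), the family remains disjoint, and every point of $\wh C$ now lives in one of its members. It also remains $\Gamma_C$-invariant.
\item[(3)] The set $\pi(S)$ lies in a block $b$ of $H$ that contains no contracted vertex, so that $S\subseteq b\subseteq C$. A point $x\in\wh C$ with $\pi(x)=b$ lives in no member of $\cM$, so it lies in $K$. By \eqref{eq:contract} there is at most one such point. A vertex of $G$ defines such a point exactly when it lies in $b$. Hence $b$ is a block of $G$, it belongs to $K$, and it is the only point of $\wh C$ living in no member of $\cP$.
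\end{enumerate}
In every case, each member of $\cM$ is included in a member of $\cP$. No member of $\cP$ contains $r$, because for $C=V$ we are in case (3) with $r\in b$. Let $\bS(C)$ be the family $\cD$ that Lemma~\ref{lem:tidy} provides for $\cP$.

Property (S1) follows from Lemma~\ref{lem:tidy}(i) and the three cases above.

For (S2), we always have $\mu_C(x)\leq\min\{d(C),\mu_D(x)\}$, with equality if $x\in K$. If $x\in\wh C\setminus K$, then $x$ lives in some $M\in\cM$, in some $P\in\cP$ with $P\supseteq M$, and in some $D\in\bS(C)$. By Lemmas~\ref{lem:tidy}(i) and~\ref{lem:cutting},
\begin{equation}\label{eq:small}
\mu_D(x)\leq\mu_P(x)\leq\mu_M(x)=\mu_C(x).
\end{equation}
So equality holds in this case as well.

For (S3), suppose first that $x,y\in K$. Let $Z\subseteq P\in\cP$ be the preimage of a set that (P3) provides for $\pi(x)$ and $\pi(y)$. Say $x$ lives in $Z$ and $y$ does not. In the first alternative of (P3), Lemma~\ref{lem:basic}(i) with $z=y$ gives $d(Z)\leq2d_H(\pi(Z))$. In the second alternative, $Z$ avoids $\partial C$, so $d(Z)=d_H(\pi(Z))$. Either way, $d(Z)\leq2\lambda(x,y)$ by \eqref{eq:contract}. By Lemma~\ref{lem:tidy}(i), $x$ lives in some $D\in\bS(C)$ with $\mu_D(x)\leq\mu_P(x)\leq d(Z)$, as required.

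Now suppose that $x$ and $y$ do not both lie in $K$. We may assume that $\mu_C(x)\leq\mu_C(y)$, so $x\notin K$. Fix $z\in K$ and a set $Z$ of order $\lambda(x,y)$ separating $x$ from $y$. Replacing $Z$ by $Z^*$ if necessary, assume that $z\notin\wh Z$. One of $x,y$ lives in $Z\cap C$, so Lemma~\ref{lem:basic}(i) yields
\[
\mu_C(x)\leq d(Z\cap C)\leq2d(Z\cap C,C\setminus Z)\leq2\lambda(x,y).
\]
Together with \eqref{eq:small}, this proves (S3).

For (S4), let $S\subseteq D\in\bS(C)$. Since $S\subseteq\partial C$, Lemma~\ref{lem:tidy}(ii) gives $P\in\cP$ with $S\subseteq P$ and $d(D)\leq d(P)$. By (P1), $P$ is the member of $\cM$ added in case (2). So $d(P)<d(C)$.
\end{proof}

\subsection{Assembling the decomposition}
Choose a successor family for one admissible set in each $\Gamma$-orbit, and extend this choice by $\bS(\gamma C):=\gamma\bS(C)$. This is well defined because $\bS(C)$ is $\Gamma_C$-invariant.

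Let $T$ be the tree of all finite sequences $t=(D_0,\dots,D_n)$ with $D_0=V$ and $D_{i+1}\in\bS(D_i)$, ordered by extension. For such a node put
\[
C_t:=D_n\qquad\text{and}\qquad V_t:=C_t\setminus\bigcup\bS(C_t).
\]
The first claim below shows that this agrees with our earlier use of the notation $C_t$. Together, the five claims prove Theorem~\ref{thm:main}.

\begin{claim}\label{cl:dec}
$(T,\cV)$ is a componental tree-cut decomposition of finite adhesion with $C_t=\bigcup_{s\geq t}V_s$ for all $t$. It satisfies {\rm(i)} and {\rm(iv)} of Theorem~\ref{thm:main}.
\end{claim}
\begin{proof}
We first show that $\bigcap_nC_{t_n}=\emptyset$ for every ray $t_0t_1\dots$ starting at the root. Otherwise the distance from $r$ to $C_{t_n}$ is bounded, and so it is eventually constant. From then on $S(C_{t_{n+1}})\subseteq S(C_{t_n})$, so these finite sets are eventually constant too. But then (S4) gives $d(C_{t_{n+1}})<d(C_{t_n})$ for all large $n$, which is impossible.

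Hence, for every vertex $v$, the nodes $t$ with $v\in C_t$ form a finite path starting at the root. Its last node is the unique node whose bag contains $v$. So the bags are disjoint and cover $V$, and $C_t=\bigcup_{s\geq t}V_s$. For every $t$ other than the root, $C_t$ is a bond-region. Thus the decomposition is componental and its adhesion sets are finite bonds. By (S1), every non-empty bag is a block, and every block occurs since the bags cover $V$. Finally, $\Gamma$ acts on the sequences in $T$ termwise, with $\gamma(V_t)=V_{\gamma t}$.
\end{proof}

\begin{claim}\label{cl:display}
For every ray $t_0t_1\dots$ starting at the root, exactly one point lives in all $C_{t_n}$, and every set in which this point lives includes $C_{t_n}$ for all large $n$. Moreover, $(T,\cV)$ displays the undominated edge-ends.
\end{claim}
\begin{proof}
Let $Z\in\cB(G)$. As $\bigcap_nC_{t_n}=\emptyset$, for large $n$ the set $C_{t_n}$ contains no endvertex of an edge of $\delta(Z)$. Being non-empty and connected, it is then included in exactly one of $Z$ and $Z^*$. So the sets $Z\in\cB(G)$ that include some $C_{t_n}$ form an ultrafilter, and this is the only point living in all $C_{t_n}$.

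This point is not defined by a vertex. By Lemma~\ref{lem:points} it is defined by a unique edge-end, which is undominated. Conversely, by (S1), a point living in a node of $T$ is a block. So every undominated edge-end lives in an end of $T$.
\end{proof}

By repeated application of (S2), if $s\leq t$ and $C_t$ is boundary-linked to $x$, then
\begin{equation}\label{eq:min}
\mu_{C_s}(x)=\min\{d(C_u):s\leq u\leq t\}.
\end{equation}

\begin{claim}
$(T,\cV)$ is linked.
\end{claim}
\begin{proof}
Let $s\leq t$ be nodes other than the root, and put $\kappa:=\min\{d(C_u):s\leq u\leq t\}$. Suppose that there are no $\kappa$ edge-disjoint $\delta(C_s)$--$\delta(C_t)$ paths. Then there is a set $F$ of fewer than $\kappa$ edges such that no component of $G-F$ contains edges of both cuts. Let $C_t$ be boundary-linked to $x$, and let $Y$ be the component of $G-F$ in which $x$ lives. By Lemma~\ref{lem:basic}(ii), $Y$ contains an edge of $\delta(C_t)$, and hence no edge of $\delta(C_s)$. As $Y$ meets $C_s$, it follows that $V(Y)\subseteq C_s$. So $\mu_{C_s}(x)\leq|F|<\kappa$, contrary to \eqref{eq:min}.
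\end{proof}

\begin{claim}\label{cl:eff}
$(T,\cV)$ is $2$-efficient.
\end{claim}
\begin{proof}
Let $x\neq y$ be points. By Claim~\ref{cl:display}, the paths $T_x$ and $T_y$ have a last common node. By (S3) we may assume that this node has a successor $s$ with $x\in\wh{C_s}$ and $\mu_{C_s}(x)\leq2\lambda(x,y)$. Then $y\notin\wh{C_s}$. So it suffices to find a node $u\geq s$ on $T_x$ with $d(C_u)\leq\mu_{C_s}(x)$.

If $T_x$ has a last node $t$, then $C_t$ is boundary-linked to $x$ by (S1), and \eqref{eq:min} provides $u$. Otherwise, let $Z\subseteq C_s$ attain $\mu_{C_s}(x)$. By Claim~\ref{cl:display} there is a node $t\geq s$ on $T_x$ with $C_t\subseteq Z$. Let $C_t$ be boundary-linked to $z$. Then $z$ lives in $Z$, so $\mu_{C_s}(z)\leq d(Z)=\mu_{C_s}(x)$. Now \eqref{eq:min}, applied to $z$, provides $u$.
\end{proof}

\begin{claim}
$(T,\cV)$ is $2$-lean.
\end{claim}
\begin{proof}
Let $e,f$ be edges of $T$ with upper endvertices $s,t$. Let $A\subseteq\delta(C_s)$ and $B\subseteq\delta(C_t)$ have size $k$, and suppose that there are no $k$ edge-disjoint $A$--$B$ paths. Take a set $F$ of at most $k-1$ edges such that no component of $G-F$ contains edges of both $A$ and $B$. Let $C_s$ and $C_t$ be boundary-linked to $x$ and $y$, respectively. By Lemma~\ref{lem:basic}(ii), $x$ and $y$ live in different components of $G-F$. So $x\neq y$ and $\lambda(x,y)\leq k-1$.

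By Claim~\ref{cl:eff}, some $C_u$ with $d(C_u)\leq2(k-1)$ separates $x$ from $y$. By symmetry, assume that $x$ lives in $C_u$. Then $u$ is comparable with $s$, and $u\not\leq t$. If $u\geq s$, then $|F_e|=d(C_s)\leq d(C_u)$, because $C_s$ is boundary-linked to $x$. If $u<s$, then the edge immediately below $u$ lies on the path from $s$ to $t$. In both cases, some edge of $eTf$ has an adhesion set of size at most $2(k-1)$.
\end{proof}

\appendix
\section{Counterexamples regarding the factor two and empty bags}\label{sec:app}

The decompositions in this appendix need not be componental, so we first record a substitute for Claim~\ref{cl:display}.

\begin{lemma}\label{lem:shrink}
Let $(T,\cV)$ be a rooted tree-cut decomposition of finite adhesion that displays all ends of a connected, locally finite graph $G$. If an end $\varepsilon$ lives in $Z\in\cB(G)$, then $C_t\subseteq Z$ for all but finitely many nodes $t$ of $T_\varepsilon$.
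\end{lemma}
\begin{proof}
Otherwise the sets $C_t\setminus Z$ with $t\in T_\varepsilon$ form a decreasing sequence of non-empty members of $\cB(G)$, so some point lives in all of them. Their intersection is empty, so by Lemma~\ref{lem:points} this point is an end. It differs from $\varepsilon$ but lives in the same end of $T$, a contradiction.
\end{proof}

Our first example modifies the ladder of \cite[Appendix A]{PR}, which in turn goes back to \cite{AJKP2}. We make the rungs sparse and attach further ends along both sides.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose positive integers $i_1<i_2<\cdots$ such that $g(\ell)>2n+1$ for all $\ell\geq i_n$. Take disjoint rays $u_1u_2\dots$ and $v_1v_2\dots$, and replace each of $u_iu_{i+1}$ and $v_iv_{i+1}$ by $i$ parallel edges. Add the rungs $u_{i_n}v_{i_n}$ for all $n$. Both rays now belong to one end $\omega$. At each $u_i$ and each $v_i$ attach a new ray all of whose edges have multiplicity $2i$, and call the corresponding ends $\alpha_i$ and $\beta_i$. The resulting graph $G$ is connected and locally finite.

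Let $(T,\cV)$ be a tree-cut decomposition of finite adhesion displaying all ends of $G$. For each edge of $T$ take the side of its adhesion set in which $\omega$ does not live. These sides are nested and no two of them cover $V(G)$, so they form a laminar family $\mathcal Z$.

We claim that for infinitely many $i$, one of $\alpha_i,\beta_i$ lives in no member of $\mathcal Z$ of order at most $2i-2$. Suppose not. Then there is $m\geq2$ such that, for all $i\geq m$, the ends $\alpha_i$ and $\beta_i$ live in members $X_i$ and $Y_i$ of $\mathcal Z$, respectively, of order at most $2i-2$. The multiplicity of the attached ray forces $u_i\in X_i$. The ray $u_iu_{i+1}\dots$ leaves $X_i$, which contributes at least $i$ edges to $\delta(X_i)$. If $u_{i-1}\notin X_i$, or if $v_j\in X_i$ for some $j\geq i$, then $\delta(X_i)$ has at least $i-1$ further edges, which is too many. So
\[
u_{i-1},u_i\in X_i\qquad\text{and}\qquad v_j\notin X_i\ \text{ for all }j\geq i,
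\]
and symmetrically for $Y_i$. By laminarity and induction, $X_i':=X_m\cup\dots\cup X_i$ and $Y_i':=Y_m\cup\dots\cup Y_i$ belong to $\mathcal Z$. Since $u_i\in X_i'\setminus Y_i'$ and $v_i\in Y_i'\setminus X_i'$, these two sets are disjoint. Hence every $X_i'$ separates $u_m$ from $v_m$. Each $X_i'$ contains $u_i$ but only finitely many $u_j$, so infinitely many of these sets are distinct. However, only the finitely many edges of $T$ between the nodes whose bags contain $u_m$ and $v_m$ separate these two vertices. This contradiction proves the claim.

Take any $i\geq i_1$ as in the claim. By symmetry, assume that every adhesion set separating $\alpha_i$ from $\omega$ has size at least $2i-1$. Choose $n$ with $i_n\leq i<i_{n+1}$, and let $Z$ consist of $u_1,\dots,u_i$ and the rays attached to them. Then $Z$ separates $\alpha_i$ from $\omega$ and has order $\ell:=i+n$. Moreover,
\[
2\ell-g(\ell)<2i+2n-(2n+1)=2i-1 .
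\]
This proves (i).

For (ii), let $Q$ be the finite set of endvertices of the edges in $\delta(Z)$. By Lemma~\ref{lem:shrink} there are nodes $s\in T_{\alpha_i}$ and $t\in T_\omega$ with $C_s\subseteq Z\setminus Q$ and $C_t\subseteq Z^*\setminus Q$. These nodes are incomparable. Let $e$ and $f$ be the edges immediately below them. The adhesion set of every edge of $eTf$ separates $\alpha_i$ from $\omega$, so it has size at least $2i-1$. But $F_e$ lies in $G[Z]$ and $F_f$ lies in $G[Z^*]$, so every $F_e$--$F_f$ path uses one of the $\ell$ edges of $\delta(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
At each vertex $v$ of the grid $\mathbb Z^2$ attach a new ray all of whose edges have multiplicity $5$. Let $P_v\ni v$ be the vertex set of this ray, $\omega_v$ its end, and $\omega$ the end of the grid.

Every non-empty set $Z$ of order at most $4$ in which $\omega$ does not live is one of the sets $P_v$. Indeed, $Z$ splits no $P_v$ and contains only finitely many grid vertices. If it contained two of them, it would meet at least three horizontal or vertical lines of the grid, and each of these would contribute at least two edges to $\delta(Z)$.

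Let $(T,\cV)$ be a linked, rooted tree-cut decomposition of finite adhesion displaying all ends, and write $T_\omega=t_0t_1\dots$. By Lemma~\ref{lem:shrink}, we can fix $n\geq1$ such that $C_{t_n}$ avoids at least two of the sets $P_w$. As $C_{t_n}$ has finite order and $\omega$ lives in it, it includes all but finitely many $P_v$.

Suppose that $P_v\subseteq C_{t_n}$. By Lemma~\ref{lem:shrink} there is a node $s>t_n$ on $T_{\omega_v}$ with $C_s\subseteq P_v$. Every $\delta(C_{t_n})$--$\delta(C_s)$ path uses one of the four edges of $\delta(P_v)$. By linkedness, some node $u$ with $t_n\leq u\leq s$ has $d(C_u)\leq4$. If $\omega$ lived in $C_u$, then $C_u^*$ would be a single set $P_w$, contrary to the choice of $n$. So $C_u=P_v$ and $u\notin T_\omega$. Hence $P_v$ meets none of the bags $V_{t_m}$.

By Lemma~\ref{lem:shrink} once more, for all large $m$ the set $C_{t_m}$ avoids the finitely many remaining sets $P_v$. For these $m$ the bag $V_{t_m}$ is empty.
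\end{proof}

\end{document}
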